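\documentclass[11pt, letterpaper, leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,algorithm,cite}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rt}{\R^2}
\newcommand{\ctp}{C^2_+}
\newcommand{\pos}{[0,\infty)}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\jet}{\mathscr{J}}
\newcommand{\Fh}{\hat{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{lip}

\begin{document}

\title{Nonnegative $C^2(\mathbb{R}^2)$ Interpolation by Gradient Truncation}
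\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E\subset\mathbb{R}^2$ consist of $N$ points. Jiang and Luli constructed a
bounded-depth operator that extends nonnegative data on $E$ to a nonnegative $C^2$
function of nearly minimal norm, and that can be evaluated in $O(\log N)$ operations
after $O(N\log N)$ one-time work. We give a short proof of their theorem, in which the
operator is an explicit formula. The only results we quote are the classical algorithms
for building a planar power diagram and locating a point in it. Unlike the earlier
operators, ours does not need a bound on the trace norm as input.
\end{abstract}

\section{Introduction}

Let $C^2(\rt)$ be the space of twice continuously differentiable $F:\rt\to\R$ for which
\[
\norm{F}_{C^2(\rt)}:=\sup_{x\in\rt}\max_{\abs{\alpha}\le2}\abs{\partial^\alpha F(x)}<\infty,
\]
and let $\ctp(\rt)$ be the cone of its nonnegative elements. For a finite set
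$E\subset\rt$, let $\ctp(E)$ be the set of all $f:E\to\pos$. The trace norm of such an
$f$ is
\[
\norm{f}_{\ctp(E)}:=\inf\set{\norm{F}_{C^2(\rt)}:F\in\ctp(\rt),\ F|_E=f}.
\]
The two-jet $\jet^+_xF$ is the second-order Taylor polynomial of $F$ at $x$. It lies in
the space $\mathcal{P}^+$ of polynomials of degree at most two. The letter $C$ stands for
universal constants, which may change from line to line.

We are concerned with the following problem.

\begin{problem}\label{prob}
Given a finite set $E\subset\rt$ and $f\in\ctp(E)$, compute $F\in\ctp(\rt)$ with $F|_E=f$
and $\norm{F}_{C^2(\rt)}\le C\norm{f}_{\ctp(E)}$.
\end{problem}

To compute $F$ is to return $\jet_x^+F$ whenever a point $x$ is supplied. As in
\cite{JL-Alg}, the computer handles exact real numbers. We charge one operation for a
memory access, an arithmetic operation, a comparison, a square root, and rounding to an
integer or to a power of two. Rounding serves only to find the dyadic grid points near a
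given point, just as dyadic squares have to be found in \cite{FK2,JL-Alg}.

Without the sign constraint, the problem was solved in $C^m(\R^n)$ by Fefferman and
Klartag \cite{FK1,FK2}. Problem \ref{prob} itself was solved by Jiang and Luli
\cite{JL-Alg}, on the basis of their papers \cite{JL,JL-Ext}. Fefferman, Jiang, and Luli
\cite{FJL} then treated two-sided constraints in $C^2(\R^n)$. In all these solutions, each
jet of the interpolant depends on only a few values of $f$. We recall the terminology of
\cite[Definition 1.1]{JL-Alg} in the case that we need.

\begin{definition}\label{def.depth}
A map $\Xi$ defined on $\ctp(E)$ \underline{has depth $D$} if there is a set $S\subset E$
with $\#(S)\le D$ such that $\Xi(f)$ is determined by $f|_S$. An
\underline{efficient representation} of $\Xi$ consists of such a set $S$ and a procedure
that computes $\Xi(f)$ from $f|_S$ in a number of operations bounded in terms of $D$.
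\end{definition}

We will prove the following theorem.

\begin{theorem}\label{thm.main}
There are universal constants $C$ and $D$ with the following property. For every
$E\subset\rt$ with $\#(E)=N<\infty$, there are maps $\Xi_x:\ctp(E)\to\mathcal{P}^+$,
$x\in\rt$, that satisfy (A)--(C) below.
\begin{enumerate}[(A)]
\item Each $\Xi_x$ has depth $D$.
\item For every $f\in\ctp(E)$, there is an $F\in\ctp(\rt)$ with
\[
\jet_x^+F=\Xi_x(f)\text{ for all }x\in\rt,\qquad F|_E=f,\qquad
\norm{F}_{C^2(\rt)}\le C\norm{f}_{\ctp(E)}.
\]
\item After one-time work on $E$ with at most $CN\log N$ operations and $CN$ storage, we
can produce an efficient representation of $\Xi_x$, for any given $x\in\rt$, in at most
$C\log N$ operations.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{JL-Alg} (Theorem 2 there) is the same statement for maps
$\Xi_x(f,M)$ that may depend on a further parameter $M\ge0$, with the conclusion
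$\norm{F}_{C^2(\rt)}\le CM$ whenever $\norm{f}_{\ctp(E)}\le M$. It follows from Theorem
\ref{thm.main} on setting $\Xi_x(f,M):=\Xi_x(f)$. Problem 3 of \cite{JL-Ext} asks whether
a bounded-depth operator can do without this parameter. Theorem \ref{thm.main} shows that
for $C^2(\rt)$ it can. The finiteness principle and the trace norm algorithm of
\cite{JL-Alg} are deduced from the main theorem in Section 3 of that paper, and we do not
repeat the deduction.
\end{remark}

Theorem \ref{thm.main} gives the following solution to Problem \ref{prob}.

\begin{algorithm}[H]
\caption{Nonnegative $C^2(\rt)$ interpolant, with no bound on the norm given}\label{alg}
\begin{itemize}
\item[] \textbf{DATA:} A set $E\subset\rt$ of $N$ points, and $f:E\to\pos$.
\item[] \textbf{QUERY:} A point $x\in\rt$.
\item[] \textbf{RESULT:} $\jet_x^+F$, where $F$ is the function in Theorem
\ref{thm.main}(B).
\item[] \textbf{COMPLEXITY:} $CN\log N$ operations and $CN$ storage to prepare $E$;
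then $C\log N$ operations per query.
\end{itemize}
\end{algorithm}

The proof in \cite{JL-Alg} builds a Calder\'on--Zygmund decomposition from the data
structures of \cite{FK2}, straightens $E$ in each square by a diffeomorphism, solves
one-dimensional interpolation problems, and matches the solutions by means of jets found by
quadratic programming. The proof in \cite{FJL} follows the same plan, by induction on the
dimension. We use none of these steps, and no result of \cite{FK1,FK2}. Instead we write
down a gradient at each $y\in E$. Its component toward the nearest neighbor of $y$ is a
difference quotient. Its other component comes from an average of gradients of affine
interpolants on triangles. Both are truncated at a height $f(y)/t$, where $t$ is a length
that depends only on $E$. Whitney's formula then produces the interpolant.

Several of the ideas are borrowed. Choosing gradients on $E$ is a Lipschitz selection
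problem for lines, as shown by Shvartsman and by Brudnyi and Shvartsman
\cite{BS01,Shv01,Shv02}. From their work we also take the plan of first finding a Lipschitz
map and then projecting it onto the lines, and the principle that a triangle determines the
gradient up to an error comparable to its circumradius (see the introduction of
\cite{Shv14}). Triangles and projections are used in a similar way for planar Sobolev
extension in \cite{YYZ}. Limiting a slope by the data value divided by the mesh size is a
familiar device in one-dimensional nonnegative interpolation \cite{DEH}. Our function
$\rho$ takes the place of the Calder\'on--Zygmund lengthscale of \cite{JL,JL-Ext,JL-Alg},
and the two cases in the proof of Lemma \ref{lem.G} correspond to their distinction between
large and small data. The last step is Whitney's construction \cite{W34}, in the nonnegative
form found in \cite{FIL,JL}. What we add is that one triangle per point, read off from the
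Voronoi diagram, is enough, and that truncating before projecting takes care of the sign
constraint.

\section{Preliminaries}

We write $\abs{\,\cdot\,}$ for the Euclidean norm, and we fix the $C^2$ bump function
\[
\psi(x):=\big(\max\{0,1-\abs{x}^2\}\big)^3 .
\]
Note that $\psi(0)=1$ and $\nabla\psi(0)=0$. If $N\le1$, the interpolant
$\sum_{y\in E}f(y)\psi(\cdot-y)$ does everything required at constant cost. From now on,
$E$ is fixed and $N\ge2$.

If $\norm{F}_{C^2(\rt)}\le M$, then Taylor's theorem gives, for all $x,h\in\rt$,
\begin{equation}\label{eq.taylor}
\begin{split}
\abs{F(x+h)-F(x)-\nabla F(x)\cdot h}&\le M\abs{h}^2,\\
\abs{\nabla F(x+h)-\nabla F(x)}&\le2M\abs{h}.
\end{split}
\end{equation}
If also $F\ge0$ and $M>0$, the choice $h=-\nabla F(x)/(2M)$ yields Glaeser's inequality
\begin{equation}\label{eq.glaeser}
\abs{\nabla F(x)}^2\le4MF(x).
\end{equation}

\subsection{Power diagrams}

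Given weights $\delta_y\ge0$ for $y\in E$, we set
\begin{equation}\label{eq.rho}
\rho(x):=\min_{y\in E}\big(\abs{x-y}^2+\delta_y^2\big)^{1/2}.
\end{equation}
The function $\rho$ is $1$-Lipschitz, and $\rho(y)\le\delta_y$ for $y\in E$. Let $V_y$ be
the set of $x$ for which $y$ attains the minimum. The cells $V_y$ with nonempty interior are
convex polygons, possibly unbounded, that tile the plane. They form the
\underline{power diagram} of the circles with centers $y$ and radii
$(R^2-\delta_y^2)^{1/2}$, for any $R>\max_y\delta_y$. When all weights vanish, this is the
Voronoi diagram of $E$.

The next lemma is the only result that we quote. See \cite{IIM,Aur} for (A) and
\cite{Kir,EGS} for (B).

\begin{lemma}\label{lem.power}
The following hold, with deterministic algorithms.
\begin{enumerate}[(A)]
\item The power diagram has at most $CN$ edges. We can compute it, recording the two cells
on the sides of each edge, with $CN\log N$ operations and $CN$ storage.
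\item After one-time work within the same bounds, we can find for any given $x\in\rt$, in
$C\log N$ operations, a point $\nu(x)\in E$ with $x\in V_{\nu(x)}$, and hence the number
$\rho(x)$.
\end{enumerate}
\end{lemma}

\subsection{Partitions of unity}

We will use the following Whitney partition twice, once with positive weights and once with
zero weights.

\begin{lemma}\label{lem.pou}
Let $\rho$ be as in \eqref{eq.rho}, and let $\Omega:=\set{\rho>0}$. There are nonnegative,
twice continuously differentiable functions $\theta_y$ on $\Omega$, $y\in E$, with
$\sum_y\theta_y\equiv1$, and sets $L(x)\subset E$, such that for every $x\in\Omega$:
\begin{enumerate}[(A)]
\item $\#(L(x))\le36$, and $\theta_y$ vanishes near $x$ unless $y\in L(x)$.
\item For $y\in L(x)$ and $\abs{\alpha}\le2$,
\[
\abs{x-y}+\delta_y\le15\rho(x)\quad\text{and}\quad
\abs{\partial^\alpha\theta_y(x)}\le C\rho(x)^{-\abs{\alpha}}.
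\]
\item After the one-time work of Lemma \ref{lem.power}, we can compute $L(x)$ and the jets
$\jet_x^+\theta_y$, $y\in L(x)$, in $C\log N$ operations.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a closed disk with center $q$ and radius $s$ admissible if
\[
s\in\{2^k:k\in\mathbb{Z}\},\qquad q\in s\mathbb{Z}^2,\qquad 2s\le\rho(q)\le7s.
\]
On such a disk, $s\le\rho\le8s$. Hence a compact subset of $\Omega$ meets only finitely many
admissible disks. Moreover, for an admissible disk containing $x$ there are at most four
choices of $s\in[\rho(x)/8,\rho(x)]$, and then at most nine choices of $q$.

To each admissible disk we attach the label $\nu(q)\in E$ and the function
$\psi((\cdot-q)/s)$. Let $\Psi_y$ be the sum of the functions with label $y$, and let
$\Psi:=\sum_y\Psi_y$. Given $x\in\Omega$, choose $s=2^k$ with $3s\le\rho(x)<6s$, and
$q\in s\mathbb{Z}^2$ with $\abs{x-q}\le s/\sqrt2$. This disk is admissible, so
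$\Psi(x)\ge1/8$. We set $\theta_y:=\Psi_y/\Psi$, and we let $L(x)$ be the set of labels of
the admissible disks that contain $x$. Then (A) holds.

If $y=\nu(q)$ is the label of an admissible disk containing $x$, then
\[
\abs{x-y}+\delta_y\le s+\abs{q-y}+\delta_y\le s+2\rho(q)\le15s\le15\rho(x).
\]
The $\alpha$-th derivatives of $\Psi_y$ and $\Psi$ at $x$ are bounded by
$C\rho(x)^{-\abs{\alpha}}$, so the quotient rule gives the rest of (B). For (C), we compute
$\rho(x)$, list the at most $36$ candidate disks, and apply Lemma \ref{lem.power}(B) to
their centers.
\end{proof}

\subsection{Truncation}

For $r\ge0$, let $T_r$ be the nearest-point projection of $\rt$ onto the disk
$\set{\abs{w}\le r}$. Thus $T_rw=w$ if $\abs{w}\le r$, and $T_rw=rw/\abs{w}$ otherwise.
Since $T_rw$ is $1$-Lipschitz in each of $w$ and $r$,
\begin{equation}\label{eq.T}
\abs{T_rw-T_{\tilde r}\tilde w}\le\abs{w-\tilde w}+\abs{r-\tilde r}.
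\end{equation}

The next lemma says that an approximate gradient can be made to obey Glaeser's inequality
without any knowledge of the constant in it.

\begin{lemma}\label{lem.trunc}
Let $\lambda\ge0$ and $t,K>0$. Let $g,w\in\rt$ satisfy $\abs{g}^2\le K\lambda$ and
$\abs{w-g}\le Kt$. Then:
\begin{enumerate}[(A)]
\item $\abs{T_{\lambda/t}w-g}\le3Kt$ and $\abs{T_{\lambda/t}w}^2\le4K\lambda$.
\item If $\abs{w}\ge\lambda/t$, then $\lambda\le3Kt^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the inequality of arithmetic and geometric means,
\[
\abs{w}\le\sqrt{K\lambda}+Kt\le\frac{\lambda}{2t}+\frac{3Kt}{2}.
\]
This proves (B). It also shows that $T_{\lambda/t}$ moves $w$ by at most $3Kt/2$, which
gives the first bound in (A). If $\lambda\le Kt^2$, then
$\abs{T_{\lambda/t}w}\le\lambda/t\le\sqrt{K\lambda}$. Otherwise $Kt\le\sqrt{K\lambda}$, and
$\abs{T_{\lambda/t}w}\le\abs{w}\le2\sqrt{K\lambda}$.
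\end{proof}

\section{Approximation of the gradient}

In this section we assign a vector $v_y$ to each $y\in E$. It will be the gradient of our
interpolant at $y$.

\subsection{Local triangles}

For $y\in E$, let $y'$ be a point of $E\setminus\set{y}$ nearest to $y$. Set
$d_y:=\abs{y'-y}$ and $e_y:=(y'-y)/d_y$, and let $n_y$ be a unit vector orthogonal to $e_y$.
Let $\delta_y$ be the largest number in $(0,1]$ such that
\begin{equation}\label{eq.delta}
2\delta_y\,\abs{n_y\cdot(z-y)}\le\abs{z-y}^2\quad\text{for all }z\in E.
\end{equation}
If $\delta_y<1$, then equality holds for some $z\ne y$, and we call one such point $y''$. In
that case $n_y\cdot(y''-y)\ne0$, so $y,y',y''$ are not collinear.

\begin{lemma}\label{lem.tri}
We can compute a choice of these objects for all $y\in E$ with a total of $CN\log N$
operations and $CN$ storage.
\end{lemma}

\begin{proof}
Compute the Voronoi diagram by Lemma \ref{lem.power}(A). The cell of $y$ is
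\[
\set{x\in\rt:2(x-y)\cdot(z-y)\le\abs{z-y}^2\text{ for all }z\in E}.
\]
Thus $d_y/2$ is the radius of the largest disk about $y$ inside the cell, and $\delta_y$ is
the largest $t\le1$ for which both points $y\pm tn_y$ lie in the cell. The cell is already
cut out by the inequalities for those $z$ whose cells share an edge with it. So one pass
through these $z$ finds $y'$, and a second pass finds $\delta_y$ and $y''$. There are at
most $CN$ edges in all.
\end{proof}

From now on, $\rho$, $\theta_y$, and $L$ refer to \eqref{eq.rho} and Lemma \ref{lem.pou}
with these weights $\delta_y$. The weights are positive, so $\Omega=\rt$.

\begin{definition}\label{def.v}
Let $f\in\ctp(E)$ and $y\in E$. If $\delta_y<1$, let $w_y$ be the gradient of the affine
function that agrees with $f$ at $y,y',y''$. If $\delta_y=1$, let $w_y:=0$. With
$W:=\sum_{z\in E}\theta_zw_z$, we set
\[
a_y:=T_{f(y)/d_y}\Big(\frac{f(y')-f(y)}{d_y}\,e_y\Big),\qquad
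b_y:=T_{f(y)/\rho(y)}\big(W(y)\big),
\]
and
\[
v_y:=a_y+(b_y\cdot n_y)\,n_y .
\]
\end{definition}

For the rest of the paper, we fix $f\in\ctp(E)$, a number $M>\norm{f}_{\ctp(E)}$, and
\[
\Fh\in\ctp(\rt)\quad\text{with}\quad\Fh|_E=f\quad\text{and}\quad\norm{\Fh}_{C^2(\rt)}\le M.
\]
Both $M$ and $\Fh$ occur only in the estimates, never in the construction.

\begin{lemma}\label{lem.w}
For $y\in E$, we have $\abs{w_y-\nabla\Fh(y)}\le6M\delta_y$.
\end{lemma}

\begin{proof}
If $\delta_y=1$, this holds because $\abs{\nabla\Fh}\le\sqrt2M$. Let $\delta_y<1$, and put
$h:=w_y-\nabla\Fh(y)$ and $\ell:=\abs{y''-y}$. Then
$\abs{n_y\cdot(y''-y)}=\ell^2/(2\delta_y)$, and so $d_y\le\ell\le2\delta_y$. By
\eqref{eq.taylor},
\[
\abs{h\cdot e_y}\le Md_y\le2M\delta_y\quad\text{and}\quad\abs{h\cdot(y''-y)}\le M\ell^2.
\]
Expanding $y''-y$ in the basis $e_y,n_y$, we get
\[
\abs{h\cdot n_y}\,\frac{\ell^2}{2\delta_y}\le M\ell^2+Md_y\ell\le2M\ell^2.
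\]
Hence $\abs{h\cdot n_y}\le4M\delta_y$.
\end{proof}

\subsection{A Lipschitz vector field}

To study the vectors $b_y$, we extend them to the plane by
\[
G(x):=T_{\Fh(x)/\rho(x)}\big(W(x)\big),\qquad\text{so that }G(y)=b_y\text{ for }y\in E.
\]

\begin{lemma}\label{lem.G}
The field $G$ has the following properties.
\begin{enumerate}[(A)]
\item $\abs{G-\nabla\Fh}\le CM\rho$ and $\abs{G}^2\le CM\Fh$ on $\rt$.
\item $G$ is $CM$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in\rt$. For $z\in L(x)$, Lemma \ref{lem.w}, \eqref{eq.taylor}, and Lemma
\ref{lem.pou}(B) give
\[
\abs{w_z-\nabla\Fh(x)}\le6M\delta_z+2M\abs{x-z}\le CM\rho(x).
\]
Since $\sum_z\theta_z\equiv1$, we have
$W(\cdot)-\nabla\Fh(x)=\sum_z\theta_z(\cdot)\,(w_z-\nabla\Fh(x))$. We evaluate this identity
and its first derivatives at $x$. By Lemma \ref{lem.pou}(A,B),
\begin{equation}\label{eq.W}
\abs{W(x)-\nabla\Fh(x)}\le CM\rho(x)\quad\text{and}\quad\abs{\nabla W(x)}\le CM.
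\end{equation}
By \eqref{eq.glaeser} and \eqref{eq.W}, Lemma \ref{lem.trunc} applies with $\lambda=\Fh(x)$,
$t=\rho(x)$, $g=\nabla\Fh(x)$, $w=W(x)$, and $K=CM$. This proves (A).

For (B), write
$\lip G(x):=\limsup_{\tilde x\to x}\abs{G(\tilde x)-G(x)}/\abs{\tilde x-x}$. By the mean
value inequality along segments, it suffices to prove $\lip G(x)\le CM$ at every $x$.

Suppose $\abs{W(x)}<\Fh(x)/\rho(x)$. By continuity, $G=W$ near $x$, and \eqref{eq.W} gives
the bound.

Suppose $\abs{W(x)}\ge\Fh(x)/\rho(x)$. Then $\Fh(x)\le CM\rho(x)^2$ by Lemma
\ref{lem.trunc}(B), and so $\abs{\nabla\Fh(x)}\le CM\rho(x)$ by \eqref{eq.glaeser}. Since
$\rho$ is $1$-Lipschitz, \eqref{eq.T} and \eqref{eq.W} give
\[
\lip G(x)\le\lip W(x)+\lip(\Fh/\rho)(x)
\le CM+\frac{\abs{\nabla\Fh(x)}}{\rho(x)}+\frac{\Fh(x)}{\rho(x)^2}\le CM.\qedhere
\]
\end{proof}

\subsection{Whitney compatibility}

We come to the central estimate. Its point is that $b_y$ may be wrong by $CM\delta_y$, while
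by \eqref{eq.delta} the line from $y$ to $z$ makes an angle of at most
$C\abs{y-z}/\delta_y$ with $e_y$. Only the product of these two errors matters.

\begin{lemma}\label{lem.v}
For all $y,z\in E$, we have:
\begin{enumerate}[(A)]
\item $\abs{v_y}^2\le CMf(y)$;
\item $\abs{v_y-v_z}\le CM\abs{y-z}$;
\item $\abs{f(z)-f(y)-v_y\cdot(z-y)}\le CM\abs{y-z}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_y:=(\nabla\Fh(y)\cdot e_y)e_y$. By \eqref{eq.taylor}, the vector that is truncated in
the definition of $a_y$ lies within $Md_y$ of $g_y$. By \eqref{eq.glaeser}, Lemma
\ref{lem.trunc}(A) applies with $\lambda=f(y)$, $t=d_y$, $g=g_y$, and $K=4M$. It gives
\begin{equation}\label{eq.a}
\abs{a_y-g_y}\le12Md_y\quad\text{and}\quad\abs{a_y}^2\le16Mf(y).
\end{equation}
Since $\abs{b_y}^2\le CMf(y)$ by Lemma \ref{lem.G}(A), we obtain (A).

Let $H:=G-\nabla\Fh$. By Lemma \ref{lem.G} and \eqref{eq.taylor}, $H$ is $CM$-Lipschitz and
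$\abs{H(y)}\le CM\rho(y)\le CM\delta_y$. If $\Pi_y$ denotes the orthogonal projection onto
$\R n_y$, then
\begin{equation}\label{eq.split}
v_y-\nabla\Fh(y)=(a_y-g_y)+\Pi_yH(y).
\end{equation}

Let $z\ne y$, let $u:=(z-y)/\abs{z-y}$, and let $\Pi$ be the orthogonal projection onto the
line $u^\perp$. The orthogonal projections onto two lines in the plane differ in operator
norm by the sine of the angle between the lines. So, by \eqref{eq.delta},
\[
\norm{\Pi_y-\Pi}=\abs{n_y\cdot u}\le\frac{\abs{y-z}}{2\delta_y},
\qquad\text{whence}\qquad
\abs{(\Pi_y-\Pi)H(y)}\le CM\abs{y-z}.
\]
As $d_y\le\abs{y-z}$, it follows from \eqref{eq.a} and \eqref{eq.split} that
\begin{equation}\label{eq.key}
\abs{v_y-(\nabla\Fh+\Pi H)(y)}\le CM\abs{y-z}.
\end{equation}
Exchanging $y$ and $z$ does not change $\Pi$, so we also have
$\abs{v_z-(\nabla\Fh+\Pi H)(z)}\le CM\abs{y-z}$. Since $\nabla\Fh+\Pi H$ is $CM$-Lipschitz,
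(B) follows.

Finally, $\Pi H(y)$ is orthogonal to $z-y$. Hence \eqref{eq.key} gives
\[
\abs{(v_y-\nabla\Fh(y))\cdot(z-y)}\le CM\abs{y-z}^2,
\]
and (C) follows from \eqref{eq.taylor}.
\end{proof}

\section{Algorithm \ref{alg}: Computing the interpolant}

\subsection{Local extensions}

For $y\in E$, we set $F_y:\equiv0$ if $f(y)=0$, and otherwise
\begin{equation}\label{eq.Fy}
F_y(x):=\psi(x-y)\,f(y)\Big(1+\frac{v_y\cdot(x-y)}{2f(y)}\Big)^2.
\end{equation}

\begin{lemma}\label{lem.loc}
Let $y,z\in E$.
\begin{enumerate}[(A)]
\item $F_y\ge0$, $F_y(y)=f(y)$, $\nabla F_y(y)=v_y$, and $\norm{F_y}_{C^2(\rt)}\le CM$.
\item If $r>0$ and $\abs{x-y},\abs{x-z}\le15r$, then
\[
\abs{\partial^\beta(F_y-F_z)(x)}\le CM\min\{r,1\}^{2-\abs{\beta}}
\quad\text{for }\abs{\beta}\le2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $f(y)=0$, then $v_y=0$ by Lemma \ref{lem.v}(A), and (A) holds. Otherwise
\[
F_y(y+h)=\psi(h)\Big(f(y)+v_y\cdot h+\frac{(v_y\cdot h)^2}{4f(y)}\Big).
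\]
Since $f(y)\le M$, Lemma \ref{lem.v}(A) bounds the coefficients of the quadratic factor by
$CM$. This gives (A).

Next, expand $F_y$ about $y$ and use (A) and Lemma \ref{lem.v}(B,C). We get
\[
\abs{(F_y-F_z)(z)}\le CM\abs{y-z}^2\quad\text{and}\quad
\abs{\nabla(F_y-F_z)(z)}\le CM\abs{y-z}.
\]
Here $\abs{y-z}\le30r$, so Taylor's theorem for $F_y-F_z$ about $z$ gives (B) when $r\le1$.
When $r>1$, (B) follows directly from (A).
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We apply Lemma \ref{lem.pou} a second time, with all weights equal to zero, and we write
$\theta^0_y$ and $L^0$ for the resulting objects. The function \eqref{eq.rho} is now
$\dist(\cdot,E)$, and $\Omega=\rt\setminus E$. We define
\begin{equation}\label{eq.F}
F:=\sum_{y\in E}\theta_y^0F_y\ \text{ on }\rt\setminus E,\qquad F:=f\ \text{ on }E.
\end{equation}
Let $y\in E$. If $x\notin E$ and $z\in L^0(x)$, then $\abs{z-y}\le16\abs{x-y}$ by Lemma
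\ref{lem.pou}(B). Since $E$ is finite, this forces $z=y$ once $x$ is close enough to $y$.
Thus $F=F_y$ in a neighborhood of $y$, and $F$ is twice continuously differentiable on all
of $\rt$. We set
\[
\Xi_x(f):=\jet_x^+F\quad\text{for }x\in\rt.
\]

We first prove (B). By construction, $F\ge0$ and $F|_E=f$. Fix $x\notin E$, let
$r:=\dist(x,E)$, and choose $z\in L^0(x)$. Near $x$,
\[
F=F_z+\sum_{y\in L^0(x)}\theta^0_y\,(F_y-F_z).
\]
By the Leibniz rule and Lemmas \ref{lem.pou} and \ref{lem.loc}, for $\abs{\alpha}\le2$,
\[
\abs{\partial^\alpha F(x)}\le
CM+CM\sum_{\beta\le\alpha}r^{\abs{\beta}-\abs{\alpha}}\min\{r,1\}^{2-\abs{\beta}}\le CM.
\]
By continuity, $\norm{F}_{C^2(\rt)}\le CM$. The function $F$ does not depend on $M$, so we
may let $M$ decrease to $\norm{f}_{\ctp(E)}$. This proves (B).

We turn to (A). For $x\in E$, put $L^0(x):=\set{x}$. For every $x$, the jet $\Xi_x(f)$ is
determined by $f(y)$ and $v_y$ for $y\in L^0(x)$. By Definition \ref{def.v}, it is therefore
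determined by the restriction of $f$ to
\[
S(x):=\bigcup_{y\in L^0(x)}\Big(\{y,y'\}\cup\bigcup_{z\in L(y)}\{z,z',z''\}\Big),
\]
where $z''$ is omitted if $\delta_z=1$. This set does not depend on $f$, and it has at most
$D:=36\,(2+3\cdot36)$ points. This proves (A).

It remains to prove (C). The one-time work consists of Lemma \ref{lem.tri}, and of Lemma
\ref{lem.power} for the zero weights and for the weights $\delta_y$. It takes $CN\log N$
operations and $CN$ storage. We answer a query $x$ as follows.
\begin{enumerate}[Step 1.]
\item Find a point of $E$ nearest to $x$, and so decide whether $x\in E$. If $x\notin E$,
compute $L^0(x)$ and the jets $\jet_x^+\theta_y^0$ for $y\in L^0(x)$.
\item For each $y\in L^0(x)$, compute $\rho(y)$, $L(y)$, and $\theta_z(y)$ for $z\in L(y)$.
\item Return $S(x)$, together with $x$, the results of Steps 1 and 2, and the objects of
Lemma \ref{lem.tri} for the points of $S(x)$.
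\end{enumerate}
By Lemmas \ref{lem.power}(B) and \ref{lem.pou}(C), this takes $C\log N$ operations. Given
this output and $f|_{S(x)}$, the formulas in Definition \ref{def.v}, \eqref{eq.Fy}, and
\eqref{eq.F} yield $\Xi_x(f)$ in $C$ operations; for $x\in E$ it is just $\jet_x^+F_x$. We
have thus produced an efficient representation of $\Xi_x$, which proves (C).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aur} F.~Aurenhammer, \emph{Power diagrams: properties, algorithms and
applications}, SIAM J. Comput. \textbf{16} (1987), 78--96.

\bibitem{BS01} Yu.~Brudnyi and P.~Shvartsman, \emph{Whitney's extension problem for
multivariate $C^{1,\omega}$-functions}, Trans. Amer. Math. Soc. \textbf{353} (2001),
2487--2512.

\bibitem{DEH} R.~L. Dougherty, A.~Edelman, and J.~M. Hyman, \emph{Nonnegativity-,
monotonicity-, or convexity-preserving cubic and quintic Hermite interpolation}, Math.
Comp. \textbf{52} (1989), 471--494.

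\bibitem{EGS} H.~Edelsbrunner, L.~J. Guibas, and J.~Stolfi, \emph{Optimal point location in
a monotone subdivision}, SIAM J. Comput. \textbf{15} (1986), 317--340.

\bibitem{FIL} C.~Fefferman, A.~Israel, and G.~K. Luli, \emph{Interpolation of data by smooth
nonnegative functions}, Rev. Mat. Iberoam. \textbf{33} (2017), 305--324.

\bibitem{FJL} C.~Fefferman, F.~Jiang, and G.~K. Luli, \emph{$C^2$ interpolation with range
restriction}, Rev. Mat. Iberoam. \textbf{39} (2023); arXiv:2107.08272.

\bibitem{FK1} C.~Fefferman and B.~Klartag, \emph{Fitting a $C^m$-smooth function to data I},
Ann. of Math. (2) \textbf{169} (2009), 315--346.

\bibitem{FK2} C.~Fefferman and B.~Klartag, \emph{Fitting a $C^m$-smooth function to data
II}, Rev. Mat. Iberoam. \textbf{25} (2009), 49--273.

\bibitem{IIM} H.~Imai, M.~Iri, and K.~Murota, \emph{Voronoi diagram in the Laguerre geometry
and its applications}, SIAM J. Comput. \textbf{14} (1985), 93--105.

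\bibitem{JL} F.~Jiang and G.~K. Luli, \emph{Nonnegative $C^2(\mathbb{R}^2)$ interpolation},
Adv. Math. \textbf{375} (2020); arXiv:1901.09876.

\bibitem{JL-Ext} F.~Jiang and G.~K. Luli, \emph{$C^2(\mathbb{R}^2)$ nonnegative extension by
bounded-depth operators}, Adv. Math. \textbf{375} (2020); arXiv:2008.04962.

\bibitem{JL-Alg} F.~Jiang and G.~K. Luli, \emph{Algorithms for nonnegative
$C^2(\mathbb{R}^2)$ interpolation}, Adv. Math. \textbf{385} (2021); arXiv:2102.05777.

\bibitem{Kir} D.~Kirkpatrick, \emph{Optimal search in planar subdivisions}, SIAM J. Comput.
\textbf{12} (1983), 28--35.

\bibitem{Shv01} P.~Shvartsman, \emph{On Lipschitz selections of affine-set valued mappings},
Geom. Funct. Anal. \textbf{11} (2001), 840--868.

\bibitem{Shv02} P.~Shvartsman, \emph{Lipschitz selections of set-valued mappings and Helly's
theorem}, J. Geom. Anal. \textbf{12} (2002), 289--324.

\bibitem{Shv14} P.~Shvartsman, \emph{Sobolev $L^2_p$-functions on closed subsets of
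$\mathbf{R}^2$}, Adv. Math. \textbf{252} (2014); arXiv:1210.0590.

\bibitem{W34} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in
closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\bibitem{YYZ} D.~Yang, W.~Yuan, and Y.~Zhao, \emph{Planar Sobolev extension and trace},
preprint (2026), arXiv:2612.16956.

\end{thebibliography}

\end{document}
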